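\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\sw}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Well-Posedness and Rigidity for the Master Loop Equations of Lattice Yang--Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
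\maketitle

\begin{abstract}
We consider the master loop (Makeenko--Migdal) equations of $U(N)$ and $SU(N)$ lattice gauge theory, in which $N$ enters only as a coefficient. On any lattice and at any coupling, we determine all solutions with the positivity property on which the lattice bootstrap rests. There are none unless $N$ is an integer. If it is, the trace identities of $N\times N$ matrices hold automatically, and the solutions are exactly the Wilson loop expectations of Gibbs measures (for $SU(N)$, once the determinant is fixed). Hence the solution is unique in finite volume, and the finite-$N$ bootstrap converges. For $U(N)$ with non-integer complex $N$, no solution of exponential growth exists, positive or not. The proofs carry the rigidity mechanism of the Dean--Kawasaki equation over to noncommuting variables.
\end{abstract}

\section{Introduction}

Lattice gauge theory attaches a random matrix in $U(N)$ or $SU(N)$ to each edge of a graph. Its observables are the Wilson loops $W_\ell$, the traces of the products of these matrices along closed paths $\ell$. Expectations of products of Wilson loops obey a closed linear hierarchy, the master loop equations. These go back to Makeenko and Migdal~\cite{MM} and offer a formulation of the theory in which no matrices appear. We ask whether this formulation is equivalent to the original one.

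The equations alone do not suffice, see Section~\ref{sec:plaquette}. Anderson and Kruczenski~\cite{AK} proposed to supplement them with the positivity of $\Tr X^*X$. The resulting semidefinite programs, known as the lattice bootstrap, give tight numerical bounds~\cite{KZ2,KZ3,GLYZ}. To our knowledge, it has remained open whether equations and positivity determine the theory at finite $N$ and arbitrary coupling. We prove that they do.

For instance, take the Wilson action $S=\frac{\beta N}2\sum_p(W_p+W_{p^{-1}})$ on $\Z^d$ with gauge group $U(N)$. If the loop $\ell$ starts with the edge $e$ and does not use it again, the corresponding equation reads
\[
 \E W_\ell=\frac\beta2\sum_p\E\big(W_{\ell p^{-1}}-W_{\ell p}\big),
\]
where $p$ runs over the plaquettes starting with $e$. In the other equations, loops also split and merge. The size of the matrices enters only through coefficients and through the value $W_\ell=N$ of the trivial loop. The hierarchy therefore makes sense for every $N>0$, and so does positivity.

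Theorem~\ref{thm:main} gives a dichotomy. For non-integer $N$ the problem has no solution. For integer $N$ every solution comes from a Gibbs measure on $N\times N$ matrices. In particular, the Mandelstam identities, which express that the matrices have size $N$, need not be imposed: they follow from the loop equations and positivity.

\subsection{Context and related work}

We first recall the commutative result which led to this work. The Dean--Kawasaki equation is a closed martingale problem for the empirical measure of a particle system, with the particle number as a real parameter. Konarovskyi, Lehmann and von Renesse~\cite{KLR1,KLR2} showed that it is solvable only for integer parameter and atomic data. M\"uller, von Renesse and Zimmer~\cite{MRZ} extended this to degenerate and non-reversible dynamics. Their method has three ingredients: a duality given by a Cole--Hopf transform, an integrality argument for the resulting generating function, and a Girsanov transform that removes the interaction. We use a version of each.

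The master loop equations at finite $N$ were derived rigorously in~\cite{Cha,Jaf,SSZ,CPS}. Chatterjee~\cite{Cha} and Jafarov~\cite{Jaf} proved uniqueness for their limit $N=\infty$ at strong coupling. For a single matrix, Eynard~\cite{Ey} described all solutions of the loop equations on symmetric polynomials in $N$ variables, and Kazakov and Zheng~\cite{KZ1} analysed the positive solutions at $N=\infty$. Recently, Bourgade and Huang~\cite{BH} characterized the $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ processes, for rational $\beta$, by loop equations. In~\cite{Ey,BH} the particle structure is part of the setting, whereas here the matrix structure is a conclusion. For the convergence of the bootstrap in the Ising model see~\cite{CS}, and for algebraic interpolation in $N$ and its conflict with unitarity see~\cite{BR}.

Several of our tools are known. The link between trace identities and matrices is due to Procesi and Razmyslov~\cite{Pro,Raz}, and to Mandelstam and Giles~\cite{Man,Gil} in gauge theory. Lemma~\ref{lem:measure} is a standard moment argument, cf.~\cite{KMV}. The heat equation in Proposition~\ref{prop:duality} is known for actual matrices~\cite{BN,Neu}, and Lemma~\ref{lem:wein} is the Weingarten recursion~\cite{CM}. The main new step is Proposition~\ref{prop:rigidity}.

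\section{Derivation of the master loop equations}
\label{sec:derivation}

Let $(V,E)$ be a connected graph with finite degrees which contains a cycle. It may be infinite and may have multiple edges and self-loops. Each edge $e$ has a fixed orientation, and $e^{-1}$ is its reversal. Closed paths at a vertex $v$, modulo backtracking, form a group $\pi_v$. These groups are isomorphic by conjugation with paths, and we write $\pi$ for any one of them. A \emph{loop} is a conjugacy class, represented by a cyclically reduced word in the edges.

Fix $N\in\C\setminus\{0\}$. Let $\cP$ be the algebra of complex polynomials in commuting variables $W_\ell$, one for each nontrivial loop, and put $W_\ell=N$ for the trivial loop. A monomial $s$ is called a \emph{string}, and $|s|$ is the total length of its loops. For $g\in\pi_v$ let $W(g)$ be the variable of its class, and extend $W$ to a $\cP$-linear map $\cP\otimes\C[\pi_v]\to\cP$. An \emph{action} is a formal sum $S$ of elements of $\cP$ in which every edge occurs in finitely many terms. For finite $E'\subset E$, let $S_{E'}$ be the sum of the terms involving an edge of $E'$.

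Fix an edge $e$ with initial vertex $v$. In a loop $\ell$, place a \emph{mark} $i$ of sign $\sigma_i=1$ just before each letter $e$, and a mark of sign $\sigma_i=-1$ just after each letter $e^{-1}$. All marks sit at $v$. Let $\ell_i\in\pi_v$ be the loop read from the mark $i$, and let $\ell_{ij}$ be its portion from $i$ to $j$. Set
\[
 n_e(\ell)=\sum_i\sigma_i,\qquad T_{ii}(\ell)=NW_\ell,\qquad T_{ij}(\ell)=W(\ell_{ij})W(\ell_{ji})\quad(i\ne j).
\]
Let $\nabla_e\colon\cP\to\cP\otimes\C[\pi_v]$ be the derivation with $\nabla_eW_\ell=\sum_i\sigma_i\ell_i$.

Suppose for the moment that $N\in\N=\{1,2,\dots\}$. Let $G=U(N)$ and $\eps=0$, or $G=SU(N)$ and $\eps=1$. A configuration $U\in G^E$ assigns to every path the ordered product of its matrices, and we read $W$ as the trace. A \emph{Gibbs measure} is a probability measure $\nu$ on $G^E$ such that, for every finite $E'$, the conditional law of the matrices in $E'$ given the others has Haar density proportional to $\exp S_{E'}$.

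Let $(X_a)$ be an orthonormal basis of the Lie algebra of $G$ for $-\Tr XY$, and let $\partial_a$ be the derivative along $U_e\mapsto\exp(tX_a)U_e$. Then $\partial_aF=\Tr(X_a\nabla_eF)$, and
\begin{align*}
 \sum_a\Tr(X_aA)\Tr(X_aB)&=-\Tr AB+\frac\eps N\Tr A\Tr B,\\
 \sum_a\Tr(X_aAX_aB)&=-\Tr A\Tr B+\frac\eps N\Tr AB.
\end{align*}
For $H\in\cP$, the Haar integral over $U_e$ of $\sum_a\partial_a[\Tr(X_a\ell_i)H\exp S_{\{e\}}]$ vanishes. Hence $\int\cM_{\ell,i}H\,\dd\nu=0$, where, with $D_eH=\nabla_eH+H\nabla_eS$,
\begin{equation}\label{eq:M}
 \cM_{\ell,i}H=H\sum_j\sigma_jT_{ij}(\ell)+W(\ell_iD_eH)-\frac\eps NW_\ell\big(n_e(\ell)H+W(D_eH)\big).
\end{equation}
These are the master loop equations. The first term splits $\ell$, and the second merges it with a loop of $H$ or of the action. Formula~\eqref{eq:M} defines an element of $\cP$ for every $N\ne0$ and $\eps\in\{0,1\}$.

\subsection{Additional comments and relation to other models}

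Again for arbitrary $N$, define
\begin{align*}
 \Gamma_e(F,H)&=-W(\nabla_eF\,\nabla_eH)+\frac\eps NW(\nabla_eF)W(\nabla_eH),\\
 \Delta_eW_\ell&=-\sum_{i,j}\sigma_i\sigma_jT_{ij}(\ell)+\frac\eps Nn_e(\ell)^2W_\ell.
\end{align*}
Extend $\Delta_e$ to $\cP$ by $\Delta_e(FH)=F\Delta_eH+H\Delta_eF+2\Gamma_e(F,H)$. Put $\cL_e=\Delta_e+\Gamma_e(S,\cdot)$ and $\cL=\sum_e\cL_e$; the sum is finite on each element of $\cP$. Summing~\eqref{eq:M} over the marks of $e$ gives
\[
 -\sum_i\sigma_i\cM_{\ell,i}H=H\cL_eW_\ell+\Gamma_e(W_\ell,H).
\]
A further sum over the loops of a string gives $\cL_e$ applied to that string. Thus
\begin{equation}\label{eq:span}
 \cL_eF\text{ is a linear combination of expressions~\eqref{eq:M}, for every }F\in\cP.
\end{equation}

For integer $N$, the operator $\cL_e$ acts as $\sum_a(\partial_a^2+\partial_aS\,\partial_a)$. So $\cL$ generates the Langevin dynamics of the gauge field~\cite{SZZ}, under which
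\begin{equation}\label{eq:DK}
 \dd W_\ell=\cL W_\ell\,\dd t+\dd M_\ell,\qquad \dd[M_\ell,M_{\ell'}]=2\sum_e\Gamma_e(W_\ell,W_{\ell'})\,\dd t.
\end{equation}
This closed martingale problem is a noncommutative Dean--Kawasaki equation, with the function $\ell\mapsto W_\ell/N$ in the role of the empirical measure. There are two differences from~\cite{MRZ}. Firstly, the drift contains the quadratic splitting term even when $S=0$. Secondly, we must recover a representation of a noncommutative group, and not only the spectrum of one variable.

\section{Main result: Well-posedness and rigidity of the master loop equations}

\begin{definition}\label{def:sol}
A \emph{solution} of the master loop equations is a linear map $\phi\colon\cP\to\C$ with $\phi(1)=1$ and $\phi(\cM_{\ell,i}H)=0$ for all edges $e$, loops $\ell$, marks $i$ of $e$ in $\ell$, and $H\in\cP$.
\end{definition}

For real $N$ we use the antilinear involutions given by $\overline{W_\ell}=W_{\ell^{-1}}$ and $(Fg)^*=\bar Fg^{-1}$, and we write $|F|^2=F\bar F$.

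\begin{assumption}\label{ass}
The parameter $N$ is real and positive, and every term of $S$ is fixed by the involution.
\end{assumption}

\begin{definition}
A linear map $\phi\colon\cP\to\C$ is \emph{positive} if
\begin{equation}\label{eq:pos}
 \phi\big(W(x^*x)\big)\ge0\qquad\text{for all }x\in\cP\otimes\C[\pi].
\end{equation}
\end{definition}

This is the multi-trace form of the positivity in~\cite{AK,KZ2}. The choices $x=F$ and $x=NFg-FW(g)$ give
\begin{equation}\label{eq:bound}
 \phi(|F|^2)\ge0,\qquad \phi(|F|^2|W(g)|^2)\le N^2\phi(|F|^2).
\end{equation}

Let $\cT_N$ be the set of central, positive definite functions $w$ on $\pi$ with $w(1)=N$. It is compact and metrizable under pointwise convergence. Elements of $\cP$ are continuous functions on $\cT_N$, by $W_\ell\mapsto w(\ell)$. Evaluation at any $w\in\cT_N$ is positive, so positivity by itself puts no restriction on $N$. For integer $N$ and $U\in U(N)^E$, let $\sw(U)\in\cT_N$ be the family of Wilson loops of $U$.

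Finally, for $x_1,\dots,x_k\in\C[\pi]$ set
\[
 A_k(x_1,\dots,x_k)=\sum_{\gamma\in\mathfrak S_k}\operatorname{sgn}(\gamma)\prod_{(i_1\cdots i_r)}W(x_{i_1}\cdots x_{i_r}),\qquad a_k(x)=\frac{A_k(x,\dots,x)}{k!},
\]
where the product runs over the cycles of $\gamma$. The map $A_k$ is symmetric and multilinear. With $a_0=1$, the cycle index formula reads
\begin{equation}\label{eq:gen}
 \sum_{k\ge0}a_k(x)(-z)^k=\exp\Big(-\sum_{j\ge1}\frac{W(x^j)}jz^j\Big).
\end{equation}
For $N\times N$ matrices, $A_k$ is the trace of $x_1\otimes\dots\otimes x_k$ against the antisymmetrizer. Hence $a_N$ is the determinant, and $A_{N+1}=0$. The latter relations are the Mandelstam identities.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\eps\in\{0,1\}$. A positive solution of the master loop equations exists if and only if $N\in\N$. In this case the following holds.
\begin{enumerate}
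\item[(i)] Every positive solution satisfies $\phi(HA_{N+1}(g_1,\dots,g_{N+1}))=0$ for all $H\in\cP$ and $g_1,\dots,g_{N+1}\in\pi$.
\item[(ii)] For $\eps=0$, the formula $\phi(F)=\int F\,\dd\nu$ is a bijection between the Gibbs measures on $U(N)^E$ and the positive solutions.
\item[(iii)] For $\eps=1$, it is a bijection between the Gibbs measures on $SU(N)^E$ and the positive solutions with $\phi(a_N(g))=1$ for all $g\in\pi$.
\end{enumerate}
In particular, on a finite graph the solution in (ii) or (iii) is unique.
\end{theorem}

For non-integer $N$, a growth condition can replace positivity.

\begin{theorem}\label{thm:complex}
Let $\eps=0$ and $N\in\C\setminus\Z$, and let $S$ be any action. Then no solution satisfies $|\phi(s)|\le CR^{|s|}$ for all strings $s$, whatever the constants $C,R\ge1$.
\end{theorem}

The dichotomy also holds for the dynamics. By a solution of~\eqref{eq:DK} we mean a continuous $\cT_N$-valued process $(w_t)_{t\ge0}$ such that $F(w_t)-\int_0^t\cL F(w_s)\,\dd s$ is a martingale for all $F\in\cP$.

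\begin{theorem}\label{thm:dyn}
Let the graph be finite, let $\eps=0$, and let Assumption~\ref{ass} hold. Equation~\eqref{eq:DK} has a solution starting at $w_0\in\cT_N$ if and only if $N\in\N$ and $w_0=\sw(U_0)$ for some $U_0\in U(N)^E$. The solution then has the law of $(\sw(U_t))_{t\ge0}$, where $U_t$ is the Langevin dynamics started at $U_0$.
\end{theorem}

We add two remarks. The proof of Theorem~\ref{thm:main} uses only the summed equations $\phi(\cL_eF)=0$, so it also applies to versions of the hierarchy that are summed over the occurrences of an edge. The orthogonal and symplectic groups, whose equations contain further terms, are not treated here.

\section{Examples}

\subsection{The lattice bootstrap}

Let Assumption~\ref{ass} hold; the main example is the Wilson action on $\Z^d$. Enumerate the equations of Definition~\ref{def:sol} in which $H$ is a string. If $\eps=1$ and $N\in\N$, include the conditions $\phi(a_N(g))=1$ in this list. Enumerate also all pairs $(s_r,g_r)$ of a string and an element of $\pi$.

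At level $L$, impose $\phi(1)=1$, the first $L$ equations, and positive semidefiniteness of the matrix
\[
 \Big(\phi\big(\bar s_qs_rW(g_q^{-1}g_r)\big)\Big)_{q,r\le L}.
\]
For $F=\bar F\in\cP$, let $m_L(F)$ and $M_L(F)$ be the infimum and supremum of $\operatorname{Re}\phi(F)$ under these constraints. Both are values of finite semidefinite programs.

\begin{corollary}
If $N\in\N$, then $m_L(F)$ and $M_L(F)$ converge to the minimum and the maximum of $\int F\,\dd\nu$ over all Gibbs measures. If $N\notin\N$, the constraints are infeasible for large $L$.
\end{corollary}

\begin{proof}
Let $s$ be a string with $n$ loops. From some level on, the constraints include the instances of~\eqref{eq:bound} that give $\phi(|s|^2)\le N^{2n}$, and the inequality $|\phi(s)|^2\le\phi(|s|^2)$. By a diagonal argument, every sequence of feasible functionals with $L\to\infty$ has a pointwise convergent subsequence. Its limit is a positive solution, which satisfies the determinant conditions if these were imposed. For integer $N$, every Gibbs measure is feasible at every level. Both claims now follow from Theorem~\ref{thm:main}.
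\end{proof}

Thus the bounds close exactly when $F$ has the same expectation in all Gibbs measures. If further linear or semidefinite constraints are added, such as lattice symmetries or reflection positivity, the same proof gives the extrema over the Gibbs measures that satisfy them.

\subsection{A single plaquette without interaction}
\label{sec:plaquette}

Let the graph be one cycle $u$, let $S=0$ and $\eps=0$, and put $p_k=W(u^k)$. Define $\phi_\infty$ by taking the $p_k$, $k\ge1$, to be independent, centred, circular complex Gaussian variables with $\E|p_k|^2=k$, and $p_{-k}=\bar p_k$.

By the theorem of Diaconis and Shahshahani~\cite{DS}, each mixed moment of the traces of powers of a Haar matrix in $U(N)$ equals the corresponding Gaussian moment once $N$ is large enough. Each expression $\phi_\infty(\cM_{\ell,i}s)$ is a polynomial in $N$, and therefore vanishes identically. So $\phi_\infty$ is a solution for \emph{every} $N$, and it satisfies $\phi_\infty(|F|^2)\ge0$. Consequently, the loop equations alone do not determine the theory, and~\eqref{eq:pos} cannot be weakened to positivity on $\cP$. Since
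\begin{equation}\label{eq:fact}
 \phi_\infty(p_1^kp_{-1}^k)=k!,
\end{equation}
the example is consistent with Theorem~\ref{thm:complex}.

The determinant condition in Theorem~\ref{thm:main}(iii) is needed as well. For $\eps=1$, the uniform measure on any coset of $SU(N)$ in $U(N)$ gives a positive solution on this graph.

\subsection{Multi-matrix models}

If the graph has one vertex and $m$ self-loops, Theorem~\ref{thm:main} concerns $m$ unitary matrices with an arbitrary real multi-trace polynomial potential. It says that the Schwinger--Dyson equations of such a model have exactly one positive solution for integer $N$, at every coupling. We make no claim for $N=\infty$. There uniqueness can fail already for one matrix in a potential with several wells, cf.~\cite{KZ1}.

\section{Proof of the main theorem}

We first treat the interaction-free operator. Its nonlinear action on a single cycle is linearized by a Cole--Hopf transform, and this produces eigenfunctions whose eigenvalues have the wrong sign when $k$ is large (Proposition~\ref{prop:duality}). We then show that these eigenfunctions vanish, whatever the interaction. Their vanishing spreads from one cycle to the whole group algebra, and a generating function argument yields matrices (Proposition~\ref{prop:rigidity}). The last step identifies the law of these matrices.

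Throughout, $u$ is a simple cycle. We choose its direction and starting point so that it begins with an edge $e$, and we write $v$ for the initial vertex of $e$ and $p_k=W(u^k)$.

\subsection{Interaction-free case}

\begin{proposition}[Duality]\label{prop:duality}
For every $N\ne0$ and every edge $f$ of $u$,
\[
 \Delta_fa_k(u)=\kappa_ka_k(u),\qquad \kappa_k=k\Big(\big(1+\tfrac\eps N\big)k-N-1\Big).
\]
\end{proposition}

\begin{proof}
The loop $u^k$ has $k$ marks of $f$, all of the same sign. Hence
\[
 \Delta_fp_k=-kNp_k-k\sum_{j=1}^{k-1}p_jp_{k-j}+\frac\eps Nk^2p_k,\qquad
 \Gamma_f(p_k,p_l)=kl\Big(\frac\eps Np_kp_l-p_{k+l}\Big).
\]
Consider the formal series $\Psi=\sum_{k\ge1}p_kz^k/k$, and let $\vartheta=z\partial_z$. The formulas above become
\begin{align*}
 \Delta_f\Psi&=-N\vartheta\Psi-(\vartheta\Psi)^2+\frac\eps N\vartheta^2\Psi,\\
 \Gamma_f(\Psi,\Psi)&=\vartheta\Psi-\vartheta^2\Psi+\frac\eps N(\vartheta\Psi)^2.
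\end{align*}
The Cole--Hopf transform $Z=\exp(-\Psi)$ satisfies $\vartheta Z=-Z\vartheta\Psi$ and $\vartheta^2Z=Z((\vartheta\Psi)^2-\vartheta^2\Psi)$. By the chain rule,
\[
 \Delta_fZ=Z\big(\Gamma_f(\Psi,\Psi)-\Delta_f\Psi\big)=\Big(1+\frac\eps N\Big)\vartheta^2Z-(N+1)\vartheta Z.
\]
Compare coefficients, using~\eqref{eq:gen}.
\end{proof}

In the rest of this subsection $\eps=0$ and $N\notin\Z$. We call a linear functional $\psi$ on $\cP$ \emph{free at $e$} if it annihilates all expressions~\eqref{eq:M} with $S=0$ and a mark of $e$.

\begin{lemma}\label{lem:wein}
If $\psi$ is free at $e$ and vanishes on all strings that avoid $e$, then $\psi=0$.
\end{lemma}

\begin{proof}
We use induction on the number of marks of $e$ in a string $s$. Suppose $s$ has $m\ge1$ positive marks, labelled $1,\dots,m$; if it has only negative marks, argue with those in the same way. Cut $s$ at these marks. For $\gamma\in\mathfrak S_m$, let $s_\gamma$ be the string obtained by joining the strand that arrives at $r$ to the strand that leaves from $\gamma(r)$, for each $r$. No cancellation occurs in this operation.

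Apply the equation for $s_\gamma$ at the mark $1$. Splitting or merging at a negative mark makes a pair $e^{-1}e$ cancel, so these terms vanish by induction. The remaining terms give
\[
 N\psi(s_\gamma)+\sum_{j=2}^m\psi(s_{(1j)\gamma})=0\qquad\text{for all }\gamma\in\mathfrak S_m.
\]
The Jucys--Murphy element $\sum_{j=2}^m(1j)$ has only integer eigenvalues in the regular representation of $\mathfrak S_m$~\cite{Juc}. Since $N\notin\Z$, all $\psi(s_\gamma)$ vanish.
\end{proof}

\begin{proposition}\label{prop:free}
If $\psi$ is free at $e$ and $|\psi(s)|\le CR^{|s|}$ for all strings $s$, then $\psi=0$.
\end{proposition}

\begin{proof}
Let $s$ be a string avoiding $e$. On polynomials $F$ in the $p_k$, $k\in\Z$, consider
\[
 F\mapsto\psi(Fs)-\psi(s)\phi_\infty(F).
\]
This functional is free at $e$ for the graph consisting of $u$ alone, by Section~\ref{sec:plaquette}, and it vanishes on constants. By Lemma~\ref{lem:wein} it is zero. Now~\eqref{eq:fact} gives $k!\,|\psi(s)|\le CR^{2k|u|+|s|}$ for all $k$, so $\psi(s)=0$. A second application of Lemma~\ref{lem:wein} finishes the proof.
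\end{proof}

\subsection{Interacting case}

Theorem~\ref{thm:complex} reduces to the free case by an exponential tilt, the static counterpart of the Girsanov transform in~\cite{KLR2,MRZ}.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Suppose $\phi$ is a solution with the stated bound. It extends continuously to the completion of $\cP$ in the submultiplicative norm $\|\sum c_ss\|=\sum|c_s|R^{|s|}$. Define $\psi(F)=\phi(F\exp(-S_{\{e\}}))$. Then $\psi$ obeys the same bound with a different $C$.

Let $B_n=(-S_{\{e\}})^n/n!$, and let $\cM^0_{\ell,i}$ denote~\eqref{eq:M} with $S=0$. For a mark $i$ of $e$, a telescoping sum gives
\[
 \cM_{\ell,i}\Big(H\sum_{n\le m}B_n\Big)=\Big(\sum_{n\le m}B_n\Big)\cM^0_{\ell,i}H+B_mHW(\ell_i\nabla_eS).
\]
Apply $\phi$ and let $m\to\infty$. Since $\|B_m\|\to0$, the functional $\psi$ is free at $e$. By Proposition~\ref{prop:free} it vanishes, which contradicts $1=\phi(1)=\psi(\exp S_{\{e\}})$.
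\end{proof}

From now on, Assumption~\ref{ass} holds and $\eps\in\{0,1\}$.

\begin{lemma}\label{lem:measure}
If $\phi$ is positive and $\phi(1)=1$, there is a probability measure $\PP$ on $\cT_N$ with $\phi(F)=\int F\,\dd\PP$ for all $F\in\cP$.
\end{lemma}

\begin{proof}
Form the Hilbert space of the semi-inner product $\phi(\bar FH)$ on $\cP$. By~\eqref{eq:bound}, multiplication by $W(g)$ has norm at most $N$, and its adjoint is multiplication by $W(g^{-1})$. These countably many operators commute. Their joint spectral measure in the vector $1$ is a probability measure $\PP$ that represents $\phi$. It lives on the compact set of central functions $w$ with $w(1)=N$, $|w|\le N$ and $w(g^{-1})=\overline{w(g)}$.

For $x\in\C[\pi]$, positivity gives $\int|F|^2w(x^*x)\,\dd\PP\ge0$ for all $F\in\cP$. By the Stone--Weierstrass theorem, $w(x^*x)\ge0$ almost surely. Taking all $x$ with coefficients in $\mathbb Q+\mathrm i\mathbb Q$, we see that $\PP$ is carried by $\cT_N$.
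\end{proof}

Inverting a loop changes the signs of its marks, so $\nabla_f\bar F=-(\nabla_fF)^*$ and $\Delta_f\bar F=\overline{\Delta_fF}$. At a point $w\in\cT_N$ we therefore have
\begin{equation}\label{eq:gamma}
 \Gamma_f(F,\bar F)=w(YY^*)\ge0,\qquad Y=\nabla_fF-\frac\eps Nw(\nabla_fF)\,1.
\end{equation}
In particular, $\Gamma_f$ satisfies the Cauchy--Schwarz inequality pointwise on $\cT_N$.

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $\PP$ be a probability measure on $\cT_N$. Suppose that, for some $\lambda\ge0$,
\begin{equation}\label{eq:hyp}
 \int\cL|F|^2\,\dd\PP\le\lambda\int|F|^2\,\dd\PP\qquad\text{for all }F\in\cP.
\end{equation}
Then $N\in\N$, and every $w$ in the support of $\PP$ is the character of an $N$-dimensional unitary representation of $\pi$.
\end{proposition}

\begin{proof}
Let $K$ be the support of $\PP$, and let $I\subset\cP$ be the ideal of polynomials that vanish on $K$. We take $\pi=\pi_v$.

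\smallskip
\emph{Step 1: there is $k_0$ such that $a_k(u)\in I$ for all $k\ge k_0$.}
Let $F=a_k(u)$. For an edge $f$ outside $u$ we have $\cL_f|F|^2=0$. For an edge $f$ of $u$, Proposition~\ref{prop:duality} and the Cauchy--Schwarz inequality give, on $\cT_N$,
\begin{align*}
 \cL_f|F|^2&=2\kappa_k|F|^2+2\Gamma_f(F,\bar F)+2\operatorname{Re}\big(\bar F\,\Gamma_f(S,F)\big)\\
 &\ge\big(2\kappa_k-\tfrac12\Gamma_f(S,S)\big)|F|^2.
\end{align*}
The function $\Gamma_f(S,S)$ belongs to $\cP$ and is thus bounded on $\cT_N$, while $\kappa_k\to\infty$. For large $k$ we obtain $\cL|F|^2\ge(\lambda+1)|F|^2$. By~\eqref{eq:hyp} and continuity, $F$ vanishes on $K$.

\smallskip
\emph{Step 2: derivatives of elements of $I$.}
For $x\in\C[\pi]$, define a derivation of $\cP$ by $\delta_xF=W(x\nabla_eF)$. We claim that
\begin{equation}\label{eq:stable}
 F\in I\quad\Longrightarrow\quad\delta_xF-\frac\eps NW(x)\,\delta_1F\in I.
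\end{equation}
Indeed, if $F\in I$, then $\cL|F|^2=2\sum_f\Gamma_f(F,\bar F)$ on $K$. By~\eqref{eq:hyp} and~\eqref{eq:gamma}, every term of this sum vanishes on $K$. For $f=e$ this says that $w(YY^*)=0$ for all $w\in K$. The Cauchy--Schwarz inequality for $w$ yields $w(xY)=0$, which is~\eqref{eq:stable}.

\smallskip
\emph{Step 3: $A_k(x_1,\dots,x_k)\in I$ for all $k\ge k_0$ and all $x_i\in\C[\pi]$.}
Define $d_x$ on paths by the Leibniz rule and
\[
 d_xe=xe,\qquad d_xe^{-1}=-e^{-1}x,\qquad d_xf^{\pm1}=0\quad(f\ne e).
\]
This is compatible with the cancellation of backtracks, so $d_x$ is a derivation of $\C[\pi]$. By the definition of the marks, $\delta_xW(y)=W(d_xy)$. Consequently,
\begin{equation}\label{eq:leib}
 \delta_xA_k(y_1,\dots,y_k)=\sum_{i=1}^kA_k(y_1,\dots,d_xy_i,\dots,y_k).
\end{equation}

We prove by induction on $j\le k$ that
\[
 F=A_k(g_1,\dots,g_j,u,\dots,u)\in I\qquad\text{for all }g_1,\dots,g_j\in\pi.
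\]
The case $j=0$ is Step 1. Assume the claim for some $j<k$. Since $d_1g=n_e(g)g$ for $g\in\pi$, the polynomial $\delta_1F$ is a scalar multiple of $F$. So~\eqref{eq:stable} gives $\delta_xF\in I$ for all $x$, for either value of $\eps$.

Given $g\in\pi$, choose $x=gu^{-1}$. The cycle $u$ begins with $e$ and does not use this edge again, so $d_xu=xu=g$. By~\eqref{eq:leib},
\begin{align*}
 \delta_xF={}&(k-j)A_k(g_1,\dots,g_j,g,u,\dots,u)\\
 &+\sum_{i=1}^jA_k(g_1,\dots,d_xg_i,\dots,g_j,u,\dots,u).
\end{align*}
The last sum lies in $I$ by multilinearity and the induction hypothesis. This proves the claim for $j+1$. The case $j=k$ and multilinearity complete the step.

\smallskip
\emph{Step 4: integrality.}
Fix $w\in K$ and a self-adjoint $x\in\C[\pi]$. The unitary representation associated with the positive definite function $w$ gives a compactly supported measure $\mu_x$ on $\R$, of mass $N$, such that $w(x^j)=\int t^j\mu_x(\dd t)$. By~\eqref{eq:gen} and Step 3, the generating function
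\[
 \exp\Big(\int\log(1-zt)\,\mu_x(\dd t)\Big),\qquad |z|\text{ small},
\]
is a polynomial. Write it as $\prod_r(1-zt_r)$ with $t_r\in\C\setminus\{0\}$. Logarithmic differentiation gives
\[
 \int\frac{t}{1-zt}\,\mu_x(\dd t)=\sum_r\frac{t_r}{1-zt_r}.
\]
The left side is holomorphic off the real axis, so the $t_r$ are real. By Stieltjes inversion, $\mu_x$ equals $\sum_r\delta_{t_r}$ on $\R\setminus\{0\}$.

For $x=1$ we have $\mu_x=N\delta_1$, and hence $N\in\N$. For general $x$, the mass of $\mu_x$ at $0$ is then an integer too. Thus $\mu_x$ consists of finitely many atoms of integer mass.

\smallskip
\emph{Step 5: the representation.}
Let $\cA$ be the quotient of $\C[\pi]$ by the two-sided $*$-ideal $\{x:w(x^*x)=0\}$. Then $w$ is a faithful positive trace on $\cA$. By Step 4, each self-adjoint element of $\cA$ is a finite real combination of orthogonal projections which are polynomials in that element. Moreover, $w(q)\in\N$ for every nonzero projection $q$.

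We can therefore choose nonzero orthogonal projections $q_1,\dots,q_m$ with sum $1$ and with $m$ maximal, since $m\le N$. None of them has a proper nonzero subprojection, so $q_i\cA q_i=\C q_i$. Let $a,b\in q_i\cA q_j$ with $a\ne0$. Then $aa^*=cq_i$ with $c>0$, and $cb=a(a^*b)\in\C a$. Hence $\dim q_i\cA q_j\le1$.

So $\cA$ is a finite-dimensional $*$-algebra with a faithful positive trace, that is, a direct sum of full matrix algebras. On each summand, $w$ is the matrix trace multiplied by the value of $w$ on a minimal projection, which is a positive integer. The direct sum of the corresponding representations of $\pi$, with these multiplicities, is unitary and has character $w$. Its dimension is $w(1)=N$.
\end{proof}

\subsection{Identification of the solutions}

Let $N\in\N$. The compact gauge group $G^V$ acts on $G^E$ by $U_f\mapsto h_xU_fh_y^{-1}$ for an edge $f$ from $x$ to $y$. We use two standard facts. Both are seen by first gauging the matrices on a spanning tree to the identity, after which a configuration is a homomorphism $\pi\to G$, determined up to conjugation.
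\begin{enumerate}
\item[(a)] The fibres of $\sw$ are the gauge orbits, because a finite-dimensional unitary representation is determined up to unitary equivalence by its character. Hence every probability measure on $\sw(G^E)$ is the image of a unique gauge-invariant probability measure on $G^E$.
\item[(b)] Every gauge-invariant polynomial in the entries of finitely many $U_f$ and $U_f^*$ is a polynomial in Wilson loops. This follows from the first fundamental theorem of matrix invariants~\cite{Pro}: polynomial functions of several matrices that are invariant under simultaneous conjugation are generated by traces of words.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\in\N$. Gibbs measures exist by compactness. Each gives a solution by Section~\ref{sec:derivation}, and this solution is positive since $\Tr X^*X\ge0$.

A gauge transformation at one vertex changes only a finite set $E'$ of edges, and it preserves both the Haar measure and $S_{E'}$. Thus Gibbs measures are invariant under finitely supported gauge transformations, and by continuity under all of them. By (a) and the Stone--Weierstrass theorem, the maps in (ii) and (iii) are injective.

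Conversely, let $N>0$, let $\phi$ be a positive solution, and let $\PP$ be given by Lemma~\ref{lem:measure}. By~\eqref{eq:span}, condition~\eqref{eq:hyp} holds with $\lambda=0$. Proposition~\ref{prop:rigidity} shows that $N\in\N$ and that $\PP$ is carried by $\sw(U(N)^E)$. This proves (i). In the situation of (iii), each $a_N(g)$ is a determinant of modulus one and mean one, so it equals one almost surely. Then $\PP$ is carried by $\sw(SU(N)^E)$. In either case, let $\nu$ be the gauge-invariant lift of $\PP$ to $G^E$. It remains to show that $\nu$ is a Gibbs measure.

Fix any edge $f$. The differential operator $\cL_f$ commutes with gauge transformations. Let $h$ be a polynomial in finitely many matrix entries and their conjugates. Its gauge average is given by an element $F\in\cP$, by (b). Therefore
\[
 \int\cL_fh\,\dd\nu=\phi(\cL_fF)=0.
\]
Take $h=h_1h_2$, where $h_1$ depends only on $U_f$ and $h_2$ only on the other matrices. It follows that, almost surely, the conditional law of $U_f$ given the other matrices annihilates $\cL_fh_1$ for all polynomials $h_1$, and hence for all smooth $h_1$.

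With the other matrices frozen, $\cL_f$ is an elliptic operator on the compact connected group $G$, symmetric with respect to the Haar measure weighted by $\exp S_{\{f\}}$. Its range consists of all smooth functions with mean zero for this weight. So the conditional law has density proportional to $\exp S_{\{f\}}$.

For finite $E'$, the measure $\exp(-S_{E'})\nu$ is now invariant under left translation of each $U_f$ with $f\in E'$. It is therefore invariant under $G^{E'}$, which is the Gibbs property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
For $N\in\N$, the process $\sw(U_t)$ is a solution by It\^o's formula. Conversely, let $(w_t)$ be a solution with any initial law, and put $\PP=\int_0^\infty\exp(-t)\operatorname{Law}(w_t)\,\dd t$. The martingale property gives
\[
 \int\cL|F|^2\,\dd\PP=\int|F|^2\,\dd\PP-\E|F(w_0)|^2.
\]
Thus~\eqref{eq:hyp} holds with $\lambda=1$. By Proposition~\ref{prop:rigidity}, $N\in\N$, and almost surely $w_t$ lies in the compact set $\sw(U(N)^E)$ for almost every $t$. By continuity this holds for all $t\ge0$.

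Let $\nu_t$ be the gauge-invariant lift of the law of $w_t$. As in the previous proof,
\[
 \nu_t(h)=\nu_0(h)+\int_0^t\nu_s(\cL h)\,\dd s
\]
for all polynomials $h$ on $U(N)^E$, and hence for all smooth $h$. The semigroup $P_t$ of the Langevin dynamics preserves smooth functions, so $s\mapsto\nu_s(P_{t-s}h)$ is constant and $\nu_t=\nu_0P_t$. The one-time marginals of a solution are thus determined by its initial law. For a martingale problem, this implies uniqueness of all finite-dimensional distributions~\cite[Theorem~4.4.2]{EK}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} P.~D. Anderson and M.~Kruczenski. Loop equations and bootstrap methods in the lattice. \emph{Nucl. Phys. B} 921 (2017).
\bibitem{BR} D.~J. Binder and S.~Rychkov. Deligne categories in lattice models and quantum field theory, or making sense of $O(N)$ symmetry with non-integer $N$. \emph{JHEP} 04 (2020), 117.
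\bibitem{BN} J.-P. Blaizot and M.~A. Nowak. Large-$N_c$ confinement and turbulence. \emph{Phys. Rev. Lett.} 101 (2008), 102001.
\bibitem{BH} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.
\bibitem{CPS} S.~Cao, M.~Park and S.~Sheffield. Random surfaces and lattice Yang--Mills. arXiv:2307.06790.
\bibitem{Cha} S.~Chatterjee. Rigorous solution of strongly coupled $SO(N)$ lattice gauge theory in the large $N$ limit. \emph{Comm. Math. Phys.} 366 (2019).
\bibitem{CS} M.~Cho and X.~Sun. Bootstrap, Markov chain concentration, and the Ising model. \emph{JHEP} 11 (2023), 047.
\bibitem{CM} B.~Collins and S.~Matsumoto. Weingarten calculus via orthogonality relations: new applications. \emph{ALEA} 14 (2017).
\bibitem{DS} P.~Diaconis and M.~Shahshahani. On the eigenvalues of random matrices. \emph{J. Appl. Probab.} 31A (1994).
\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
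\bibitem{Ey} B.~Eynard. Solutions of loop equations are random matrices. arXiv:1909.09372.
\bibitem{Gil} R.~Giles. Reconstruction of gauge potentials from Wilson loops. \emph{Phys. Rev. D} 24 (1981).
\bibitem{GLYZ} Y.~Guo, Z.~Li, G.~Yang and G.~Zhu. Bootstrapping $SU(3)$ lattice Yang--Mills theory. arXiv:2502.14421.
\bibitem{Jaf} J.~Jafarov. Wilson loop expectations in $SU(N)$ lattice gauge theory. arXiv:1610.03821.
\bibitem{Juc} A.-A.~A. Jucys. Symmetric polynomials and the center of the symmetric group ring. \emph{Rep. Math. Phys.} 5 (1974).
\bibitem{KZ1} V.~Kazakov and Z.~Zheng. Analytic and numerical bootstrap for one-matrix model and ``unsolvable'' two-matrix model. \emph{JHEP} 06 (2022), 030.
\bibitem{KZ2} V.~Kazakov and Z.~Zheng. Bootstrap for lattice Yang--Mills theory. \emph{Phys. Rev. D} 107 (2023), L051501.
\bibitem{KZ3} V.~Kazakov and Z.~Zheng. Bootstrap for finite $N$ lattice Yang--Mills theory. arXiv:2404.16925.
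\bibitem{KMV} I.~Klep, V.~Magron and J.~Vol\v{c}i\v{c}. Optimization over trace polynomials. \emph{Ann. Henri Poincar\'e} 23 (2022).
\bibitem{KLR1} V.~Konarovskyi, T.~Lehmann and M.-K. von Renesse. Dean--Kawasaki dynamics: ill-posedness vs.\ triviality. \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{KLR2} V.~Konarovskyi, T.~Lehmann and M.-K. von Renesse. On Dean--Kawasaki dynamics with smooth drift potential. \emph{J. Stat. Phys.} 178 (2020).
\bibitem{MM} Yu.~M. Makeenko and A.~A. Migdal. Exact equation for the loop average in multicolor QCD. \emph{Phys. Lett. B} 88 (1979).
\bibitem{Man} S.~Mandelstam. Charge-monopole duality and the phases of non-Abelian gauge theories. \emph{Phys. Rev. D} 19 (1979).
\bibitem{MRZ} F.~M\"uller, M.~von Renesse and J.~Zimmer. Well-posedness for Dean--Kawasaki models of Vlasov--Fokker--Planck type. arXiv:2411.14334.
\bibitem{Neu} H.~Neuberger. Burgers' equation in 2D $SU(N)$ YM. \emph{Phys. Lett. B} 666 (2008).
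\bibitem{Pro} C.~Procesi. The invariant theory of $n\times n$ matrices. \emph{Adv. Math.} 19 (1976).
\bibitem{Raz} Yu.~P. Razmyslov. Trace identities of full matrix algebras over a field of characteristic zero. \emph{Math. USSR Izv.} 8 (1974).
\bibitem{SSZ} H.~Shen, S.~A. Smith and R.~Zhu. A new derivation of the finite $N$ master loop equation for lattice Yang--Mills. \emph{Electron. J. Probab.} 29 (2024).
\bibitem{SZZ} H.~Shen, R.~Zhu and X.~Zhu. A stochastic analysis approach to lattice Yang--Mills at strong coupling. \emph{Comm. Math. Phys.} 400 (2023).
\end{thebibliography}

\end{document}
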